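# Free-Knot Spline Regression Is NP-Hard: A Reduction by Fused-Lasso Penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curves made of polynomial pieces are a standard description of trends that change at unknown locations. When the pieces need not meet, dynamic programming finds the best fit in polynomial time. We consider the case in which they must meet, whose complexity has been open even for straight lines. For every fixed degree $d\ge1$, we prove that fitting a spline with $K$ free knots by least squares or least absolute deviations is NP-hard and W[1]-hard in $K$. Under the exponential time hypothesis, the exponent in the running time cannot be $o(K)$. The same conclusions hold for convex broken lines and for training a ReLU network with one input and one hidden layer. The proof hides a fused-lasso penalty in the responses and solves the remaining tridiagonal problem in closed form.

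## 1 Introduction

Growth curves, incidence rates and climate records often follow a simple law over an interval and then change course. The locations of the changes are rarely known, and their estimation by least squares has been studied since the 1960s [4, 5, 13].

Two families of models are in common use. In the first, the pieces are unrelated to one another. The loss is then a sum over segments, Bellman's recursion [4] minimizes it in polynomial time, and pruning makes the method practical on long sequences [22]. In the second, the pieces must join to form a spline. Each piece now constrains its neighbors, and the recursion no longer applies.

Many algorithms exist for the second family, but none is known to be both exact and polynomial under squared or absolute loss. Hudson (1966) [13] enumerates the positions of the joins relative to the data; Bellman and Roth (1969) [5] restrict the joins to a grid; Jupp (1978) [15] uses local search; Rebennack and Krasko (2020) [21] use mixed-integer programming; and Troeng and Fält (2018) [24] and Fearnhead et al. (2019) [10] propagate piecewise quadratic value functions, which stay small in experiments. The closest work is that of Aronov et al. (2006) [1]. They give fully polynomial approximation schemes for broken lines under both losses and leave the complexity of the exact problems open. On the side of lower bounds, Froese and Hertrich (2023) [11] prove NP-hardness for the analogous problem in two variables, the training of a ReLU network with two inputs. We know of no earlier hardness proof in one variable.

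Here we settle both problems of [1], along with their extensions to splines of every degree. We formulate our reduction with a penalty on jumps, following the segmentation method of Zhang, Lange and Sabatti [25], which builds on the fused lasso [23]. The reduction shares two features with that method: an absolute-value penalty on a jump fixes that jump exactly, and a quadratic objective along a chain reduces to a tridiagonal system. We use them to construct hard instances. Three suitably displaced responses act on a nearby knot as a fused-lasso penalty, so each knot can be confined to a finite menu of positions. The inverse of a tridiagonal matrix then gives the interaction between these choices, and we tune it to encode a subset-sum problem. Encoding subset sums in a chain of continuous variables goes back at least to Lerner and Parr [18], and the interactions we obtain resemble the half-products of Badics and Boros [3]. The work lies in producing such a chain from an ordinary unweighted scatter plot.

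One qualification should be made at the outset. Our instances have distinct rational design points of polynomial bit length, but some of these points are very close together. We do not settle the special case of equally spaced data.

Section 2 states the problem. Section 3 describes the reduction, Section 4 derives the hardness results, and Section 5 discusses their limits. The three propositions on which the reduction rests are proved in the supplementary material.

## 2 Segmentation with joined pieces

We first describe three settings that lead to the same optimization problem.

### 2.1 Motivation

#### 2.1.1 Changes in slope

Joinpoint regression fits a continuous broken line. The number of joins is either fixed or penalized, and the joins are sometimes restricted to the design points [10]. Under the maximum-error criterion the best broken line can be found in polynomial time [12], which makes it natural to hope for the same under least squares.

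#### 2.1.2 Splines with free knots

Quadratic and cubic splines adapt to local features when their knots are optimized. The resulting objective is known to have many stationary points [15]. That fact alone does not exclude an efficient global method: some nonconvex problems on chains and trees, such as convex quadratic programs with indicator variables, can be solved in quadratic time [6].

#### 2.1.3 Networks with one input

A network with one input and $K$ hidden ReLU units computes a broken line with at most $K$ joins. It can be trained exactly by enumerating activation patterns [2], in time exponential in $K$. One is the only input dimension not covered by [11].

### 2.2 A model for the fitting problem

Let $\mathcal S_{d,K}$ be the set of functions

$$f(x)=P(x)+\sum_{j=1}^{K} b_j\,(x-t_j)_+^d ,$$

where $P$ is a polynomial of degree at most $d$ and the $t_j$ are distinct. The knots of $f$ are the $t_j$ with $b_j\neq0$. For $p\in\{1,2\}$, put

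$$L_p(f)=\sum_{j=1}^N |y_j-f(x_j)|^p .$$

An instance $I$ of **Spline Fit**$(d,p)$ consists of rational data with $x_1<\dots<x_N$, an integer $K\le N$ and a rational $\theta$. The question is whether some $f\in\mathcal S_{d,K}$ has $L_p(f)\le\theta$. We write $|I|$ for the bit length of the instance.

We reduce from **Zero Sum**, the list form of the $n$-SUM problem. Given $n$ lists of $M$ integers $a_\ell(1),\dots,a_\ell(M)$, it asks whether one entry can be chosen from each list so that the sum is zero. We use three known facts.

* Zero Sum is NP-hard, since the lists $\{a_\ell,-a_\ell\}$ give Partition [17].
* It is W[1]-hard with parameter $n$ [9].
* Under the exponential time hypothesis (ETH), it has no algorithm with running time $\Phi(n)|I|^{o(n)}$ for a computable $\Phi$ (compare [19]). Indeed, ETH excludes time $2^{o(m)}$ for Partition on $m$ numbers, by [14] and the textbook reduction. One splits the numbers into $n$ blocks, lists the signed sums of each block, and lets $n$ grow slowly with $m$.

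By repeating an entry we may assume that $M$ is even. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $d$.

## 3 Implementation

### 3.1 Placing the observations

For $i=1,\dots,k$, let $Z_i$ be a nonempty set of at most $M$ rationals, any two at least $3$ apart. We call them *wells*, and write $\bar z$ for their largest absolute value. Take $0<h\le1/(4d)$ and $s$ with $sh>\bar z+1$. Put $c_i=(d+1)i$ for $0\le i\le k+1$.

For $1\le i\le k$, *window* $i$ is the open interval $(c_i-dh,c_i+dh)$, with local coordinate $\xi=s(x-c_i)$. Observations will be placed at the following *sites*:

* the end sites $c_0$ and $c_{k+1}$;
* the link sites $c_i+1,\dots,c_i+d$, for $0\le i\le k$;
* for $1\le i\le k$, *cluster* $i$, which is the union of the grid sites $c_i+jh$, $|j|\le d$, and the well sites $\xi=z-1,z,z+1$, $z\in Z_i$.

The responses will lie near the steep baseline

$$B(x)=s\sum_{i=1}^k|x-c_i| .$$

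For a candidate $f$, we write $g$ for the vector of deviations $f-B$ at the sites. The knot budget is $K=dk$, which is just enough to follow the $k$ corners of $B$.

Moving corner $i$ to $\xi=z_i$ adds $|\xi-z_i|-|\xi|$ to the deviation, which therefore jumps by $-2z_i$ across the window. This suggests the following definition. For $\mathbf z\in Z_1\times\dots\times Z_k$, put $z_0=z_{k+1}=0$. Let $\mathcal F(\mathbf z)$ be the set of vectors $g$ for which there are numbers $m_0,\dots,m_{k+1}$ and polynomials $P_0,\dots,P_k$ of degree at most $d$ such that

$$
\begin{aligned}
&g=m_i+|\xi-z_i|-|\xi| \ \text{ on cluster } i,\qquad g(c_0)=m_0,\quad g(c_{k+1})=m_{k+1},\\
&g=P_i \ \text{ on the link sites between } c_i \text{ and } c_{i+1},\\
&P_i(c_i)=m_i-z_i,\qquad P_i(c_{i+1})=m_{i+1}+z_{i+1}.
\end{aligned}\tag{1}
$$

At a grid site with $j\ne0$, the first line reads $g=m_i-z_i\operatorname{sign}j$. Hence $\mathcal F(\mathbf z)$ does not depend on $h$ or $s$.

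### 3.2 A fused-lasso penalty that is linear in the fit

For $z\in Z_i$, let $\Gamma_{i,z}(f)$ be one half of the second difference of $f$ over the sites $\xi=z-1,z,z+1$ of cluster $i$. Take rational offsets $\chi_i(z)$, let $\bar\chi$ be their largest absolute value, and take $\lambda\ge18dM\bar\chi$. Define

$$\Psi(f)=\sum_{i=1}^k\Big\{\lambda-\sum_{z\in Z_i}\big(\lambda-\chi_i(z)\big)\,\Gamma_{i,z}(f)\Big\}.\tag{2}$$

If $f$ equals an affine function plus $|\xi-t|$ on cluster $i$, then $\Gamma_{i,z}(f)=(1-|t-z|)_+$. With zero offsets, the $i$th term of (2) is then

$$\lambda\min\Big\{1,\ \min_{z\in Z_i}|t-z|\Big\}.$$

This is a capped fused-lasso penalty on the jump across the window, centered at the wells instead of at zero. The same computation gives

$$\Psi(B+g)=\sum_i\chi_i(z_i)\qquad\text{for } g\in\mathcal F(\mathbf z).\tag{3}$$

Although it is not convex in the knot position, $\Psi$ is affine in the fitted values:

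$$\Psi(f)=\Psi_0+\sum_x\gamma_x\,g(x),\qquad|\gamma_x|\le2\lambda .\tag{4}$$

Neither $\Psi_0=\Psi(B)$ nor the $\gamma_x$ depend on $h$ or $s$. An affine term can be absorbed into the responses, which we do in Section 3.4.

The next two propositions compare splines with the vectors (1). In both, $R\ge\bar z+1$ and $sh\ge2^{d+1}R$.

**Proposition 1:** Let $f$ be a spline of degree $d$ with $\|g\|_\infty\le R$.

(a) Every window contains at least $d$ knots of $f$.

(b) If $f\in\mathcal S_{d,dk}$, then $f$ is $Cks$-Lipschitz on $[0,c_{k+1}+1]$. Moreover, there are $\mathbf z$, $g^*\in\mathcal F(\mathbf z)$ and $\eta\ge0$ such that

$$\|g-g^*\|_\infty\le\eta+CRh,\tag{5}$$

$$\Psi(f)\ \ge\ \sum_i\chi_i(z_i)+\Big(\frac{\lambda}{9dM}-2\bar\chi\Big)\min\{\eta,1\}-CkM\lambda Rh.\tag{6}$$

**Proposition 2:** If $g^*\in\mathcal F(\mathbf z)$ and $\|g^*\|_\infty\le R$, then some $f\in\mathcal S_{d,dk}$ has $\|g-g^*\|_\infty\le CRh$. For $d=1$ and $h$ below an absolute constant, $f$ can be taken convex with all its knots at sites.

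### 3.3 Choice of wells and multiplicities

Given nonnegative integer multiplicities $w_x$, put

$$Q(g)=\sum_xw_x|g(x)|^p,\qquad W=\sum_xw_x,\qquad Y=2k\bar z+k\bar\chi+2 .$$

**Proposition 3:** Let $p\in\{1,2\}$. From an instance of Zero Sum one can compute in polynomial time an integer $k\le3n$, wells, offsets and multiplicities, all independent of $h$ and $s$, with the following properties.

(a) $W$ is bounded by a polynomial in $n$ and $M$. If $p=2$, all $w_x$ are positive. If $p=1$, all offsets vanish.

(b) If the instance has a solution, then $Q(g)+\sum_i\chi_i(z_i)=0$ for some $\mathbf z$ and some $g\in\mathcal F(\mathbf z)$ with $\|g\|_\infty\le Y-1$.

(c) Otherwise $Q(g)+\sum_i\chi_i(z_i)\ge1$ for all $\mathbf z$ and all $g\in\mathcal F(\mathbf z)$.

### 3.4 Choice of tuning constants and responses

Starting from Proposition 3, set

$$\lambda=18dM\{\bar\chi+W(1+k\bar\chi)\}.$$

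The coefficient of $\min\{\eta,1\}$ in (6) is then $2W(1+k\bar\chi)$. For the moment we allow several observations at one site.

For $p=2$, place $w_x$ observations with response $B(x)-\gamma_x/(2w_x)$ at each site $x$. Expanding the squares and using (4) gives

$$L_2(f)=\theta_0+Q(g)+\Psi(f),\qquad \theta_0=\sum_x\frac{\gamma_x^2}{4w_x}-\Psi_0 .\tag{7}$$

For $p=1$, $\lambda$ is an even integer of polynomial magnitude, so the $\gamma_x$ are integers of polynomial magnitude. At each site place

* $w_x$ observations with response $B(x)$;
* one observation with response $B(x)+Y$ and one with response $B(x)-Y$;
* $|\gamma_x|$ observations with response $B(x)-Y\operatorname{sign}\gamma_x$.

Let $N'$ be the total number of observations of the last two kinds. Since $|Y\pm g|\ge Y\pm g$,

$$L_1(f)\ge\theta_0+Q(g)+\Psi(f),\qquad\theta_0=N'Y-\Psi_0,\tag{8}$$

with equality when $\|g\|_\infty\le Y$.

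In both cases $\theta_0$ is independent of $h$ and $s$. We choose the remaining constants in the following order:

$$\theta=\theta_0+\tfrac12,\qquad \Lambda=|\theta_0|+1,\qquad R=(K+1)\Lambda+2\lambda+Y,$$

$$h=\frac{1}{C_0(W+kM)R^2},\qquad s=\frac{2^{d+1}R}{h}.$$

Here $C_0$ is a sufficiently large integer depending only on $d$. All these numbers have polynomial bit length. Every response is within $2\lambda+Y$ of the baseline, so a single observation at each site is enough to ensure that

$$L_p(f)\le(K+1)\Lambda\quad\Longrightarrow\quad\|g\|_\infty\le R .\tag{9}$$

## 4 Results

We first treat a fixed knot budget, and then the variants described in Section 2.1.

### 4.1 Splines of every degree

**Theorem 1:** Fix $d\ge1$ and $p\in\{1,2\}$. Spline Fit$(d,p)$ is NP-hard, and it is W[1]-hard with parameter $K$. Unless ETH fails, it has no algorithm with running time $\Phi(K)|I|^{o(K)}$ for a computable $\Phi$.

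*Proof:* The construction takes polynomial time and has $K\le3dn$. It therefore suffices to show that it preserves the answer and that the design points can be made distinct. The error terms in the next two steps are at most $C(W+kM)R^2h$, and we take $C_0$ so large that they total at most $1/8$ in each step.

*Instances with a solution.* Take $\mathbf z$ and $g^*$ from Proposition 3(b), and $f$ from Proposition 2. Then $\|g\|_\infty\le Y$, so (8) is an equality when $p=1$. By (3), $Q(g^*)+\Psi(B+g^*)=0$. Replacing $g^*$ by $g$ changes $Q$ by at most $CWR^2h$ and $\Psi$ by at most $CkM\lambda Rh$. Thus $L_p(f)\le\theta_0+1/8$.

*Instances without a solution.* Let $f\in\mathcal S_{d,K}$ satisfy $\|g\|_\infty\le R$, and take $\mathbf z,g^*,\eta$ from Proposition 1. We claim that $Q(g)+\Psi(f)\ge7/8$.

If $\eta\ge1$, this follows from $Q\ge0$ and (6), because $-k\bar\chi+2W(1+k\bar\chi)\ge1$.

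If $\eta<1$, put $Q_0=1-\sum_i\chi_i(z_i)$. Then $Q_0\le 1+k\bar\chi$, and $Q(g^*)\ge Q_0$ by Proposition 3(c). We have

$$Q(g)\ge Q_0-2W(1+k\bar\chi)\,\|g-g^*\|_\infty .\tag{10}$$

This is trivial if $Q_0\le0$, and it is the triangle inequality if $p=1$. If $p=2$ and $Q_0>0$, it follows from $\sqrt{Q(g)}\ge\sqrt{Q_0}-\sqrt W\|g-g^*\|_\infty$. Now insert (5) into (10) and add (6). The terms in $\eta$ cancel, which proves the claim. By (7) or (8), $L_p(f)\ge\theta_0+7/8$.

*Distinct design points.* Leave one observation in place at each site, so that (9) remains true. Move the others to the right by distinct amounts smaller than $\varepsilon$, where $\varepsilon$ is less than the distance between any two sites.

If $f\in\mathcal S_{d,K}$ and $\|g\|_\infty\le R$, the original residuals are at most $2R$ in absolute value and $f$ is $Cks$-Lipschitz. Its loss therefore changes by at most $CNRks\varepsilon$, provided that $ks\varepsilon\le1$. A rational $\varepsilon$ of polynomial bit length makes this at most $1/8$. Every other $f\in\mathcal S_{d,K}$ has loss above $(K+1)\Lambda\ge\theta_0+1$, by (9).

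The infimum of the loss over $\mathcal S_{d,K}$ is thus at most $\theta-1/4$ if the Zero Sum instance has a solution, and at least $\theta+1/4$ otherwise. $\square$

Because of this gap, the theorem also holds if pointwise limits of members of $\mathcal S_{d,K}$ are admitted. In particular, knots may be allowed to coalesce, provided they are counted with multiplicity.

### 4.2 A penalty on the number of knots

**Corollary 1:** For fixed $d\ge1$ and $p\in\{1,2\}$, it is NP-hard to minimize $L_p(f)+\Lambda\cdot\#\{\text{knots of }f\}$ over splines of degree $d$, where $\Lambda$ is part of the input.

*Proof:* Use the same data and the $\Lambda$ of Section 3.4, and ask whether the value $\theta+K\Lambda$ can be reached. A spline reaching it has at least $K$ knots, by (9) and Proposition 1(a). It has at most $K$ knots because $\Lambda>\theta$. The question is therefore the one decided in Theorem 1. $\square$

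### 4.3 Broken lines and networks with one input

**Corollary 2:** Spline Fit$(1,p)$ is NP-complete for $p\in\{1,2\}$. For $d=1$, Theorem 1 and Corollary 1 remain true if $f$ must be convex, if its knots must be design points, or both.

*Proof:* The fit supplied by Proposition 2 satisfies both restrictions, while the lower bound holds without them.

For membership in NP we use the enumeration of [2, 13]. Write $f$ as an affine function plus $K$ terms $\pm(u_jx+v_j)_+$ with $u_j\ge0$. A certificate gives the sign of each term and the final segment of design points on which it is active. These choices impose linear constraints on the coefficients and make the fitted values linear in them. What remains is a linear or convex quadratic program, which can be solved exactly in polynomial time. $\square$

There are at most $(2N+2)^K$ certificates. Under ETH, exhaustive search is therefore optimal for broken lines up to a constant factor in the exponent.

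**Corollary 3:** Training a network with one input and one hidden layer of ReLU units, under squared or absolute loss, satisfies all three conclusions of Theorem 1 with the number of units as parameter. This holds with or without an output bias.

*Proof:* Take the instance for $d=1$, whose leftmost design point is $0$. Add $S(x+2)$ to every response, append the observations $(-4,0)$ and $(-3,0)$, and allow $K+1$ units. We take $S$ large compared with $k^2s$; polynomial bit length suffices.

A network with loss at most $\theta$ computes a function in $\mathcal S_{1,K+1}$. Its values at $-4$ and $-3$ are at most $\Lambda$ in absolute value, and its value at $0$ exceeds $S$. It therefore has a knot in $(-4,0)$. Subtracting $S(x+2)$ on $[0,\infty)$ gives a fit to the original data with at most $K$ knots and loss at most $\theta$.

Conversely, suppose that the Zero Sum instance has a solution, and let $f$ be the convex fit from the proof of Theorem 1. The first piece of $f+S(x+2)$ is increasing and vanishes at a point of $(-3,0)$. The positive part of $f+S(x+2)$ is then a sum of $K+1$ ReLU units. It fits the two new observations exactly and has the same residuals as $f$ on the others. $\square$

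Appending zero coordinates extends Corollary 3 to every fixed input dimension.

## 5 Discussion

Requiring the pieces to meet changes the complexity of segmentation. Unrelated pieces can be fitted in polynomial time, whereas splines of any positive degree cannot, unless P = NP. The reason is that a knot can carry a discrete choice while still transmitting a real number from one side to the other. A fused-lasso penalty enforces the choice, and a tridiagonal system governs the transmission.

The reduction uses numbers with many digits, and the relative gap between its two cases is very small. For broken lines this is unavoidable unless P = NP, since the schemes of [1] resolve any inverse polynomial gap. Our results are thus consistent with the good practical behavior reported in [10, 24].

Two questions remain. The first is the complexity for equally spaced design points, where the clusters of Section 3.1 are not available. The second is whether the problem belongs to NP for $d\ge2$, where fixing the positions of the knots relative to the data no longer leaves a convex program.

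---

# Supplementary Material

### Facts about B-splines

We use three classical results.

**(F1)** The matrix of values of consecutive B-splines at increasing points is totally nonnegative. Multiplication by a totally nonnegative matrix does not increase the number of sign changes of a vector [7, 16].

**(F2)** Let $t_1<\dots<t_d$ with $d\ge2$, and let $T$ be a convex combination of these points with weights uniform on the simplex. The density of $T$ is a B-spline of degree $d-2$ with knots $t_1,\dots,t_d$, and it is bounded by $(d-1)/(t_d-t_1)$ [8].

**(F3)** Normalized B-splines form a nonnegative partition of unity. In the expansion of a spline, the coefficient of a B-spline is the polar form of any polynomial piece within its support, evaluated at the interior knots of that B-spline [7, 20]. The polar form of a monomial is an average of products of its arguments.

### Penalty induced on a spline

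*Proof of Proposition 1:*

*Counting knots.* On the $2d+1$ grid sites of a cluster, $B$ is an affine function plus $sh|j|$. Its $d$ consecutive differences of order $d+1$ alternate in sign and have absolute values $2sh\binom{d-1}{r}$, $0\le r<d$. The corresponding differences of $g$ are at most $2^{d+1}R\le sh$ in absolute value. Those of $f$ are therefore nonzero and alternate in sign.

Up to a common positive factor, these differences equal $\sum_jb_j\mathcal N_r(t_j)$. Here the $\mathcal N_r$ are the B-splines of degree $d$ on the grid, and the sum runs over the knots in the window. By (F1), there are at least $d$ such knots. This proves (a).

From now on let $f\in\mathcal S_{d,dk}$. Then $f$ has exactly $d$ knots in each window and no others.

*Between windows.* Let $B_i$ be the affine function that agrees with $B$ on $[c_i,c_{i+1}]$. On the part of this interval outside the windows, $f=B_i+P_i$ for a polynomial $P_i$ of degree at most $d$. We have $|P_i|\le R$ at the $d$ link sites and at $c_i+dh$ (at $c_0$ if $i=0$). These $d+1$ points are at least $3/4$ apart. By interpolation, $P_i$ and all its derivatives are $O(R)$ on $[c_i-1,c_{i+1}+1]$.

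*Inside a window.* Fix $i$ and translate so that $c_i=0$. Let $t_1<\dots<t_d$ be the knots in the window. Let $T$ be the random variable of (F2) for the points $st_1,\dots,st_d$, with $T=st_1$ if $d=1$. Then $x\mapsto\mathbb E|sx-T|$ is a spline of degree $d$ with knots $t_1,\dots,t_d$. Since $B-s|x|$ is affine on $[-1,1]$, the function

$$e(x)=f(x)-B(x)+s|x|-\mathbb E|sx-T|$$

is also a spline of degree $d$ on $[-1,1]$, with no other knots. It equals $P_{i-1}-\mathbb ET$ to the left of $t_1$ and $P_i+\mathbb ET$ to the right of $t_d$.

Expand $e'$ in the $2d$ B-splines of degree $d-1$ for the knot sequence made of $d$ copies of $-1$, the points $t_1,\dots,t_d$, and $d$ copies of $1$. The supports of the first $d$ contain $(-1,t_1)$, and those of the last $d$ contain $(t_d,1)$. By (F3), every coefficient is a polar form of $P_{i-1}'$ or $P_i'$ at arguments in $[-1,1]$. Hence $|e'|\le CR$ on $[-1,1]$. Together with the bounds on the $P_i$, this gives the Lipschitz estimate.

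With $m_i=e(0)$, it also gives

$$g=m_i+\mathbb E|\xi-T|-|\xi|+O(Rh)\quad\text{on cluster } i,\tag{S.1}$$

$$P_{i-1}(c_i)=m_i+\mathbb ET+O(Rh),\qquad P_i(c_i)=m_i-\mathbb ET+O(Rh).\tag{S.2}$$

*Selecting a well.* Let $z_i$ be a well nearest to the interval $[st_1,st_d]$. Let $\delta_0$ be its distance from this interval and $\omega$ the length of the interval. Put

$$\eta_i=\mathbb E|T-z_i|\le\delta_0+\omega,\qquad \delta(t)=\min\{1,\operatorname{dist}(t,Z_i)\}.$$

Clearly $\mathbb E\delta(T)\ge\min\{\delta_0,1\}$. If $\omega>0$, the points within $\omega/(4dM)$ of $Z_i$ form a set of length at most $\omega/(2d)$. By (F2), $T$ falls in this set with probability at most $1/2$. Hence $\mathbb E\delta(T)\ge\min\{\omega,1\}/(8dM)$. Combining the two bounds,

$$\mathbb E\,\delta(T)\ge\frac{\min\{\eta_i,1\}}{9dM}.\tag{S.3}$$

*Proof of (5).* Let $\eta=\max_i\eta_i$, $m_0=g(c_0)$ and $m_{k+1}=g(c_{k+1})$. Replacing $T$ by $z_i$ changes the right sides of (S.1) and (S.2) by at most $\eta$. Add to each $P_i$ the affine function that gives it the end values required by (1). On $[c_i,c_{i+1}]$ this correction is at most $\eta+CRh$ in absolute value. The corrected polynomials and the $m_i$ define a vector $g^*\in\mathcal F(\mathbf z)$ satisfying (5).

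*Proof of (6).* By (S.1), $\Gamma_{i,z}(f)=\mathbb E(1-|T-z|)_++O(Rh)$. These hat functions have disjoint supports and sum to $1-\delta$. The $i$th term of (2) is therefore

$$\lambda\,\mathbb E\delta(T)+\mathbb E\tilde\chi(T)+O(M\lambda Rh),\qquad \tilde\chi(t)=\sum_{z\in Z_i}\chi_i(z)(1-|t-z|)_+ .$$

The function $\tilde\chi$ is $\bar\chi$-Lipschitz, is bounded by $\bar\chi$ in absolute value, and equals $\chi_i(z_i)$ at $z_i$. Thus $\mathbb E\tilde\chi(T)\ge\chi_i(z_i)-2\bar\chi\min\{\eta_i,1\}$. Apply (S.3) and sum over $i$. Since $\lambda\ge18dM\bar\chi$ and $\sum_i\min\{\eta_i,1\}\ge\min\{\eta,1\}$, we obtain (6). $\square$

Inequality (S.3) is what makes the argument work for smooth splines. The $d$ knots in a window can round off the corner, but they cannot divide it between two wells without paying the penalty.

### Realizing a fused vector

*Proof of Proposition 2:* Let $m_i$ and $P_i$ be as in (1) for $g^*$. The values of $P_i$ at $c_i,c_i+1,\dots,c_{i+1}$ are all entries of $g^*$. Hence $P_i$ and its derivatives are $O(R)$ on $[c_i-1,c_{i+1}+1]$.

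Put $t_i=c_i+z_i/s$ for $0\le i\le k+1$, so that $|t_i-c_i|\le h$. Adding to $P_i$ an affine function of size $O(Rh)$ gives a polynomial $\tilde P_i$ with

$$\tilde P_i(t_i)=m_i-z_i,\qquad \tilde P_i(t_{i+1})=m_{i+1}+z_{i+1}.$$

Define $f_0=B_i+\tilde P_i$ on $[t_i,t_{i+1}]$, and extend the two outer pieces. At $t_i$, $1\le i\le k$, both $B_i-B_{i-1}$ and $\tilde P_{i-1}-\tilde P_i$ equal $2z_i$. So $f_0$ is continuous. On cluster $i$ we have $f_0-B=m_i+|\xi-z_i|-|\xi|+O(Rh)$. Thus $f_0-B=g^*+O(Rh)$ at every site.

If $d=1$, take $f=f_0$. Its knots are well sites. Its slope increases by $2s-O(R)$ at each of them, which is positive for small $h$.

If $d\ge2$, then $f_0$ is a polynomial plus a combination of the functions $(x-t_i)_+^r$, with $1\le r\le d$ and $1\le i\le k$. Each of these is a multiple of the derivative of order $d-r$ of $(x-t)_+^d$ with respect to $t$. Replace the derivatives by difference quotients on the $d$ points $t_i,t_i+\tau,\dots,t_i+(d-1)\tau$. This gives members of $\mathcal S_{d,dk}$ that converge pointwise to $f_0$ as $\tau\to0$, and a small $\tau$ suffices. $\square$

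### Interaction between windows

*Proof of Proposition 3:* Put

$$\epsilon_i=(-1)^{di},\qquad A_1=\max_{1\le j\le d}\binom{d+1}{j},\qquad A_2=\sum_{j=1}^d\binom{d+1}{j}^2 .$$

Values at $d+2$ consecutive integers come from a polynomial of degree at most $d$ exactly when their difference of order $d+1$ vanishes. Given the $m_i$, condition (1) is therefore a single linear constraint on the link values between $c_i$ and $c_{i+1}$. Its coefficients are $\pm\binom{d+1}{j}$, $1\le j\le d$, and its right side is, up to sign,

$$J_i=\epsilon_{i+1}(m_{i+1}+z_{i+1})-\epsilon_i(m_i-z_i).\tag{S.4}$$

Over these link sites, the minimum of $\sum|g|$ is $|J_i|/A_1$ and the minimum of $\sum g^2$ is $J_i^2/A_2$.

#### Absolute loss

Take $k=n$, $Z_i=\{3\epsilon_ia_i(\alpha):1\le\alpha\le M\}$ and zero offsets. Give multiplicity $A_1$ to the link and end sites and $0$ to the clusters. For $g\in\mathcal F(\mathbf z)$, summing (S.4) over $i$ gives

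$$Q(g)\ge|m_0|+|m_{k+1}|+\sum_{i=0}^k|J_i|\ge2\Big|\sum_{i=1}^k\epsilon_iz_i\Big| .$$

The right side is at least $6$ unless the chosen entries sum to zero. If they do, set $m_0=0$ and solve $J_0=\dots=J_k=0$ successively. Then $m_{k+1}=0$, the link values can be taken to be zero, and $\|g\|_\infty\le2k\bar z$. This proves the proposition for $p=1$.

#### Squared loss: the tridiagonal system

Take

$$k=3n,\qquad q=200dn^2M^2+1,\qquad\rho=1/q,\qquad G=(q-1)^2 .$$

Give multiplicity $q(q-1)$ to the end sites and $qA_2$ to the link sites. Each $Z_i$ will have exactly $M$ wells, one of which is $0$. In each cluster, give multiplicity $(G-3M)/2-(d-1)$ to the two sites $c_i\pm h$, and $1$ to all other sites. These are positive integers, and every cluster has total multiplicity $G$.

Let $\mu_i(z)$ be the weighted mean of $|\xi-z|-|\xi|$ over cluster $i$. The grid sites with $j\ne0$ cancel in pairs, so for $z\in Z_i$,

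$$\mu_i(z)=\frac3G\sum_{z'\in Z_i}|z-z'|+\text{a constant depending on } Z_i.\tag{S.5}$$

Call a function of $\mathbf z$ *separable* if it is a sum of functions of single coordinates, and write $\simeq$ for equality up to a separable function. Each separable term discarded below can be tabulated in polynomial time.

Put $\mu_0=\mu_{k+1}=0$ and

$$\beta_i=\epsilon_i\big(m_i+\mu_i(z_i)\big),\qquad \zeta_i^\pm=\epsilon_i\big(z_i\pm\mu_i(z_i)\big),\qquad b_i=\zeta_i^++\zeta_{i+1}^- .$$

Cluster $i$ contributes $G\beta_i^2$ plus a function of $z_i$ to $Q$, and $J_i=\beta_{i+1}-\beta_i+b_i$. Let $\mathbf D$ be the $(k+1)\times(k+2)$ difference matrix, and let $\boldsymbol\Omega=\operatorname{diag}(q(q-1),G,\dots,G,q(q-1))$. Then

$$E(\mathbf z):=\min_{g\in\mathcal F(\mathbf z)}Q(g)\simeq\min_{\boldsymbol\beta}\big\{\boldsymbol\beta^T\boldsymbol\Omega\boldsymbol\beta+q\|\mathbf D\boldsymbol\beta+\mathbf b\|_2^2\big\}=\mathbf b^T\big(\rho\mathbf I+\mathbf D\boldsymbol\Omega^{-1}\mathbf D^T\big)^{-1}\mathbf b .$$

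The matrix being inverted is $q/G$ times the tridiagonal matrix with diagonal $(1,1+\rho^2,\dots,1+\rho^2,1)$ and off-diagonal entries $-\rho$. Direct multiplication shows that its inverse has entries $q_*\rho^{|i-j|}$, where $q_*=q(q-1)/(q+1)\ge1$. Collecting the terms that involve two different windows gives

$$E(\mathbf z)\simeq2q_*\sum_{1\le i<j\le k}\rho^{\,j-i-1}u_iv_j,\qquad u_i=\zeta_i^++\rho\zeta_i^-,\quad v_i=\zeta_i^-+\rho\zeta_i^+ .\tag{S.6}$$

Adding constants to the functions $u_i$ and $v_i$ preserves (S.6).

#### Squared loss: placing the wells

Windows $3\ell-2$, $3\ell-1$ and $3\ell$ form the triple that represents list $\ell$. Within a triple we label them $1,2,3$. Let $\sigma_i=-1$ for a middle window and $\sigma_i=1$ for an outer one. Index the wells of window $i$ by $\alpha=1,\dots,M$, with

$$z_i(1)=0,\qquad z_i(\alpha+1)-z_i(\alpha)=\epsilon_i\sigma_i\Delta_i(\alpha),$$

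where the gaps $\Delta_i(\alpha)\ge3$ are still to be chosen.

By (S.5), the increment of $\mu_i$ from $\alpha$ to $\alpha+1$ is $3(2\alpha-M)\Delta_i(\alpha)/G$. The increments of $u_i$ and $v_i$ are therefore $\sigma_i\phi_i\Delta_i(\alpha)$ and $\sigma_i\psi_i\Delta_i(\alpha)$, where

$$\phi_i,\ \psi_i=1+\rho\pm(1-\rho)\,\epsilon_i\sigma_i\,\frac{3(2\alpha-M)}{G}\ \in[0.9,\,1.1].$$

These factors do not depend on the gaps.

For triple $\ell$ with chosen indices $(\alpha_1,\alpha_2,\alpha_3)$, define

$$U_\ell=\rho^2u_1(\alpha_1)+\rho u_2(\alpha_2)+u_3(\alpha_3),\qquad V_\ell=v_1(\alpha_1)+\rho v_2(\alpha_2)+\rho^2v_3(\alpha_3).$$

The sum in (S.6) becomes

$$\sum_\ell\big(u_1v_2+u_2v_3+\rho u_1v_3\big)+\sum_{\ell<\ell'}\rho^{3(\ell'-\ell-1)}U_\ell V_{\ell'} .\tag{S.7}$$

Call a triple *matched* if $\alpha_1=\alpha_2=\alpha_3$. We choose the gaps so that a triple matched at $\alpha$ has

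$$U_\ell=\rho^{3\ell}a_\ell(\alpha),\qquad V_\ell=\rho^{3-3\ell}a_\ell(\alpha).\tag{S.8}$$

Let $\bar a=\max\{1,\max|a_\ell(\alpha)|\}$ and $\nu=20\bar a\,q^{3n+1}$. Add constants to $u_3$ and $v_1$ so that (S.8) holds at $\alpha=1$, having first normalized the other four functions to vanish there. Set $\Delta_2(\alpha)=\nu$. With $a'=a_\ell(\alpha+1)-a_\ell(\alpha)$, condition (S.8) passes from $\alpha$ to $\alpha+1$ exactly when

$$\rho^2\phi_1\Delta_1+\phi_3\Delta_3=\rho\phi_2\nu+\rho^{3\ell}a',\qquad \psi_1\Delta_1+\rho^2\psi_3\Delta_3=\rho\psi_2\nu+\rho^{3-3\ell}a' .$$

Both right sides lie in $[0.8\rho\nu,\,1.2\rho\nu]$. Since $\rho<1/200$, the system has a unique solution, and $\Delta_1,\Delta_3\in[0.7\rho\nu,\,1.4\rho\nu]$. All gaps therefore exceed $3$, and all wells have polynomial bit length.

For arbitrary indices, matched or not, it follows that

$$|u_1|,|v_1|,|u_3|,|v_3|\le2M\rho\nu,\qquad|u_2|,|v_2|\le2M\nu,\qquad|U_\ell|,|V_\ell|\le5M\rho\nu .\tag{S.9}$$

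#### Squared loss: choosing the offsets

Extend $u_i$ and $v_i$ to $[1,M]$ by linear interpolation. Then $u_1$ and $v_3$ have slopes at least $0.63\rho\nu$, while $u_2$ and $v_2$ have slopes at most $-0.9\nu$. For each triple define

$$\Theta_\ell=\int_{\alpha_2}^{\alpha_1}\big(v_2(\alpha_2)-v_2(t)\big)u_1'(t)\,dt+\int_{\alpha_2}^{\alpha_3}\big(u_2(\alpha_2)-u_2(t)\big)v_3'(t)\,dt .$$

Expanding the integrals shows that $\Theta_\ell\simeq u_1(\alpha_1)v_2(\alpha_2)+u_2(\alpha_2)v_3(\alpha_3)$. The function $\Theta_\ell$ vanishes on a matched triple, and the slope bounds give

$$\Theta_\ell\ge\tfrac14\rho\nu^2\big\{(\alpha_1-\alpha_2)^2+(\alpha_3-\alpha_2)^2\big\}.\tag{S.10}$$

Now put

$$H=\sum_\ell\Big\{\Theta_\ell+\rho\big[u_1(\alpha_1)v_3(\alpha_3)-u_1(\alpha_2)v_3(\alpha_2)\big]+\tfrac12a_\ell(\alpha_2)^2\Big\}+\sum_{\ell<\ell'}\rho^{3(\ell'-\ell-1)}U_\ell V_{\ell'} .$$

By (S.6) and (S.7), $E\simeq2q_*H$. We can therefore compute rational offsets such that

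$$E(\mathbf z)+\sum_i\chi_i(z_i)=2q_*H\qquad\text{for every }\mathbf z .$$

If every triple $\ell$ is matched, at an index $\alpha^{(\ell)}$, then (S.8) gives

$$2q_*H=q_*\Big(\sum_\ell a_\ell(\alpha^{(\ell)})\Big)^2 .$$

If some triple is not matched, then (S.9), (S.10) and $\rho\le1/(200n^2M^2)$ give

$$H\ge\tfrac14\rho\nu^2-8nM^2\rho^3\nu^2-13n^2M^2\rho^2\nu^2\ge\tfrac18\rho\nu^2\ge1 .$$

The minimum of $E(\mathbf z)+\sum_i\chi_i(z_i)$ is thus $0$ if the Zero Sum instance has a solution, and at least $1$ otherwise. In the first case a minimizing vector has $Q(g)\le k\bar\chi$. Since all multiplicities are at least one, $\|g\|_\infty\le\sqrt{k\bar\chi}\le Y-1$. Finally, $W=O(nq^2)$. $\square$

The use of three windows per list has a simple explanation. In (S.6) the interaction between two windows decays geometrically with their distance, whereas the square of a sum couples all its terms equally. A triple lets us set its effects to the right and to the left independently, and the powers of $\rho$ in (S.8) cancel the decay exactly.
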